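\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
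\newcommand{\CO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The nonvanishing hypothesis for nongeneric representations]{On the nonvanishing hypothesis for nongeneric representations of $\GL_n(\C)\times\GL_n(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonvanishing hypothesis for Rankin-Selberg convolutions for $\GL_n(\C)\times\GL_n(\C)$ is known for generic representations. We give a necessary and sufficient condition for it for all irreducible cohomological representations and all compatible weights. When one of the two representations is generic or unitary, we classify the pairs explicitly. Those having a Rankin-Selberg functional are indexed by $321$-avoiding permutations, and the hypothesis holds exactly when the permutation also avoids $3412$.
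\end{abstract}

\maketitle

\section{Introduction}

The cohomological approach to critical values of Rankin-Selberg L-functions requires that an archimedean modular symbol be nonzero. Sun \cite{Sun} proved this nonvanishing hypothesis for $\GL_n\times\GL_{n-1}$. For $\GL_n(\C)\times\GL_n(\C)$ the question goes back to Greni\'e \cite{Gre}, and Dong and Xue \cite{DX} settled it for essentially tempered representations at the central critical place. Jin, Liu and Sun \cite{JLS} then treated all generic cohomological representations and all compatible weights, and Jin and Tian \cite{JT} evaluated the symbol in that case. This paper removes genericity. In particular, it covers the archimedean components of cohomological residual representations.

Let $n\geq2$. Regard $G=\GL_n(\C)$ as a real group, with complexified Lie algebra $\frg$, and put $K=\mathrm U(n)$, $\tilde K=\C^\times K$. For a sequence of integers
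\[
\mu=(\mu_1\geq\dots\geq\mu_n;\ \mu_{n+1}\geq\dots\geq\mu_{2n}),
\]
let $F_\mu$ be the irreducible representation of $G_\C=\GL_n(\C)\times\GL_n(\C)$ of highest weight $\mu$, on which $G$ acts through $g\mapsto(g,\bar g)$. Set
\[
a_i=\mu_i+\tfrac{n+1-2i}{2},\qquad b_i=\mu_{2n+1-i}-\tfrac{n+1-2i}{2}.
\]
Let $B$ and $B^-$ be the groups of upper and lower triangular matrices. For $u\in S_n$, let $\pi_{\mu,u}$ be the irreducible subquotient of the normalized smooth induction
\[
\operatorname{Ind}_B^G\big(z^{a_1}\bar z^{\,b_{u(1)}}\otimes\dots\otimes z^{a_n}\bar z^{\,b_{u(n)}}\big)
\]
which contains the minimal $K$-type. By Zhelobenko's classification, these are all the irreducible Casselman-Wallach representations with the infinitesimal character of $F_\mu$. The generic one is $\pi_{\mu,1}$, while $\pi_{\mu,w_0}=F_\mu$ for the longest element $w_0$.

Given integers $j_1,j_2$ and $l_1,l_2\geq0$, let $I$ be the space of smooth functions $f$ on nonzero row vectors such that $f(zx)=z^{l_1}\bar z^{\,-n-l_2}f(x)$, with the action
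\[
(g.f)(x)=(\det g)^{j_1}(\overline{\det g})^{j_2}f(xg).
\]
It has the infinitesimal character of $F_\lambda$, where
\[
\lambda=(j_1+l_1,j_1,\dots,j_1;\ j_2-1,\dots,j_2-1,j_2-1-l_2).
\]
Take a second weight $\nu$ and $u,v\in S_n$, and put
\[
\pi=\pi_{\mu,u},\quad \pi'=\pi_{\nu,w_0vw_0},\quad
\pi_\xi=\pi\hat\otimes\pi'\hat\otimes I,\quad F_\xi=F_\mu\otimes F_\nu\otimes F_\lambda.
\]
Thus $v$ is the permutation attached to the contragredient of $\pi'$. Write $V_\xi$ for the space of $K^3$-finite vectors of $\pi_\xi$.

We always assume that the weights are \emph{compatible}, in the sense that there is a nonzero
\[
\phi_F\in\Hom_{G_\C}(F_\xi^\vee,\C).
\]
This is needed to define the symbol. Purity is not assumed. For $j_1=j_2=j$, the pair $(I,F_\lambda^\vee)$ is the pair $(I_j,V_j)$ of \cite[Proposition 3.2(b)]{DX}, and case (c) there is its complex conjugate. So all the critical places considered in \cite{DX} are included.

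If $\phi_\pi\in\Hom_G(\pi_\xi,\C)$ is nonzero, then restriction to the diagonal and $\phi_\pi\otimes\phi_F$ give the \emph{modular symbol}
\[
\wp:\rmH^{n^2-1}(\frg^3,\tilde K^3;\pi_\xi\otimes F_\xi^\vee)\to\rmH^{n^2-1}(\frg,\tilde K;\C)\cong\C.
\]
The nonvanishing hypothesis asserts that $\wp\neq0$. Unless $u=v=1$, the degree $n^2-1$ is not the bottom degree.

Our answer involves the following varieties. Let $\one$ be the column vector $(1,\dots,1)^{\mathrm t}$, and let $P$ be the group of invertible matrices fixing $\one$. It embeds in $H=\mathrm{PGL}_n(\C)$. Let $Y_u$ and $Y_v^-$ be the closures of the images of $BuB$ and $B^-vB^-$ in $H$. Put
\[
Y=Y_u\times Y_v^-\times P,\qquad Z=Y_u\cap Y_v^-\cap P,\qquad k=\ell(u)+\ell(v).
\]
As explained in Section 2, $Z$ is an irreducible affine variety of dimension $k$, and the diagonal $Z\to Y$ induces a map $\res:\IH^\bullet(Y)\to\IH^\bullet(Z)$. Here intersection cohomology has complex coefficients and starts in degree $0$.

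\begin{thmA}
Let $u,v\in S_n$ be arbitrary, and put $c=n^2-1-k$.
\begin{enumerate}
\item[(i)] For every $i$ there is a commutative diagram
\[
\begin{CD}
\rmH^{c+i}(\frg^3,\tilde K^3;\pi_\xi\otimes F_\xi^\vee)@>\cong>>\IH^i(Y)\\
@V\phi_FVV @VV\res V\\
\rmH^{c+i}(\frg,\tilde K;V_\xi)@>\cong>>\IH^i(Z).
\end{CD}
\]
\item[(ii)] The space $\Hom_G(\pi_\xi,\C)$ is dual to $\IH^k(Z)$, and has dimension at most one.
\item[(iii)] Let $\phi_\pi\ne0$. Then $\wp\neq0$ if and only if $\res:\IH^k(Y)\to\IH^k(Z)$ is nonzero.
\end{enumerate}
\end{thmA}

When $u=v=1$, the variety $Z$ is a point. This recovers Theorem A of \cite{DX}, and its extension to all critical places in \cite{JLS}.

Say that $u$ is \emph{of parabolic type} if $\{1,\dots,n\}$ is divided into consecutive intervals $J_1,\dots,J_r$, each of which $u$ reverses. This is so if $\pi$ is generic (then $r=n$), or if $\pi|_{\mathrm{SL}_n(\C)}$ is unitarizable \cite{VZ}. Put $\beta_i=\min J_i$. For $z\in S_r$, let $v_z\in S_n$ be the permutation which sends $\beta_i$ to $\beta_{z(i)}$ and reverses each interval $J_i\setminus\{\beta_i\}$.

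\begin{thmB}
Let $u$ be of parabolic type with $r$ intervals, and let $v$ be arbitrary.
\begin{enumerate}
\item[(i)] $\Hom_G(\pi_\xi,\C)\neq0$ if and only if $v=v_z$ for some $z\in S_r$ avoiding the pattern $321$.
\item[(ii)] In that case, $\wp\neq0$ if and only if $z$ also avoids $3412$.
\end{enumerate}
In particular, if each of $\pi,\pi'$ is generic or unitarizable on $\mathrm{SL}_n(\C)$, then every nonzero $\phi_\pi$ has a nonzero modular symbol.
\end{thmB}

The permutations avoiding both $321$ and $3412$ are the products of distinct simple reflections \cite{Te}. For fixed $\pi$, the number of $\pi'$ in (i) is the Catalan number $1,2,5,14,42,\dots$, and the number with $\wp\ne0$ is the Fibonacci number $1,2,5,13,34,\dots$. Theorem A also applies when neither permutation is of parabolic type.

\begin{thmC}
\emph{(i)} The implication $\phi_\pi\neq0\Rightarrow\wp\neq0$ holds for all $u,v\in S_n$ if and only if $n\leq3$.

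\emph{(ii)} Let $v$ be any permutation with $v(1)=1$, and let $u=(v(2),\dots,v(n),1)$ in one-line notation. Then a nonzero $\phi_\pi$ exists, and $\wp\neq0$.
\end{thmC}

For general $(u,v)$ the criterion of Theorem A remains topological. We have not found a purely combinatorial form of it.

Section 2 realizes the representations on flag varieties, and Section 3 computes their cohomology. Section 4 studies standard sheaves on the open orbit and finds the Hodge weight of $\IH^k(Z)$. The three theorems are proved in Sections 5, 6 and 7.

Several ingredients have precedents. D-modules were applied to higher branching laws by Li \cite{Li}. Januszewski \cite{Jan} showed, for $\GL_{n+1}\times\GL_n$ and twists outside a discrete set, that the boundary of the open orbit does not contribute to coinvariants; Lemma \ref{boundary} is a statement of this kind at every compatible weight. Multiplicity one for irreducible Casselman-Wallach representations is due to Sun and Zhu \cite{SZ}, and Lemma \ref{standard} is an analogue of Chan's $p$-adic theorem \cite{Ch}. Stability of multiplicities under change of weights was studied by Kobayashi and Speh \cite{KSp}. For unitary pairs, the existence of invariant functionals is the subject of the nontempered Gan-Gross-Prasad conjecture, see \cite{GGP,CC}.

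\section{Infinite dimensional representations}

Let $\CB$ be the flag variety of $\C^n$, and let $E,E^-$ be the flags fixed by $B,B^-$. Put $X=\CB\times\CB$ and $x_0=(E,E^-)$. The stabilizer of $x_0$ in $P$ is trivial and $\dim P=\dim X$. Hence $U=Px_0\cong P$ is open and affine. For $w=(u,v)$, let
\[
X_w^\circ=BuE\times B^-vE^-
\]
be the Schubert cell, with closure $X_w=X_u\times X_v^-$. The map $Y\to X_w$, $(g_1,g_2,g_3)\mapsto(g_1E,g_2E^-)$, is smooth. On the diagonal $Z$ it is an isomorphism onto $X_w\cap U$. Thus the unshifted intersection complex of $Y$ restricts to that of $Z$, and this defines $\res$.

From now on we identify $G_\C$ with $\GL_n\times\GL_n$ in such a way that $G$ embeds by $g\mapsto((g^{\mathrm t})^{-1},\bar g)$. Then the complexification of $K$ is the diagonal. Let $\CL_\mu$ be the line bundle on $\CB\times\CB$ with space of sections $F_\mu$. Let $\CM_u^!$ be the D-module $!$-extension of the structure sheaf of the diagonal orbit of $(uE,E)$, and let $\CM_u$ be its simple quotient. We use the following standard facts, see \cite{BB,BG,HMSW,Vo}.

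\begin{prop}\label{local}
\emph{(i)} Let $\CL$ be a line bundle with nonzero sections on a partial flag variety. Quasi-coherent $\cD_\CL$-modules have no higher cohomology, and $\Gamma$ is an equivalence from them to $\Gamma(\cD_\CL)$-modules.

\emph{(ii)} The Harish-Chandra module of $\pi_{\mu,u}$ is $\Gamma(\CM_u\otimes\CL_\mu)$, and $\Gamma(\CM^!_u\otimes\CL_\mu)$ is that of a principal series representation.
\end{prop}

The representation $I$ is irreducible \cite{HL}. It is the normalized induction of the character
\[
{\det}^{j_1-\frac12}\,\overline{\det}^{\,j_2-\frac12}\otimes z^{j_1+l_1+\frac{n-1}2}\,\bar z^{\,j_2-l_2-\frac{n+1}2}
\]
of $\GL_{n-1}(\C)\times\C^\times$. Hence $I=\pi_{\lambda,w_1}$, where $w_1$ is the longest element of $S_1\times S_{n-1}$. Both $\CM_{w_1}$ and $\CL_\lambda$ are pulled back from $\PP\times\PP$, where $\PP$ is the space of lines in $\C^n$. The former comes from the delta module $\delta$ of the diagonal.

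Put
\[
\bX=(X\times\PP)^2,\qquad \bA=H^3\times H^3\ \supset\ \bH=H\times H.
\]
Let $\bx\in\bX$ have both components equal to $(x_0,\C\one)$. Then $\bU=\bH\bx\cong\bH$ is open. Write $\fra\supset\frh$ for the Lie algebras of $\bA\supset\bH$, and $\frc^3\supset\frc$ for those of the diagonal subgroups $H^3\supset H$. Let $\CL$ be the line bundle on $\bX$ with $\Gamma(\CL)=F_\xi$. The functional $\phi_F$ is an invariant section $f$ of $\CL$. So $\CL$ is $\bH$-equivariant and $f$ has no zero on $\bU$. Put
\[
\CM=\CM_u\boxtimes\CM_{w_0vw_0}\boxtimes\delta,\qquad
\CM^!=\CM^!_u\boxtimes\CM^!_{w_0vw_0}\boxtimes\delta.
\]
Then $V_\xi=\Gamma(\CM\otimes\CL)$ is a quotient of $V^!=\Gamma(\CM^!\otimes\CL)$.

The center of $G^3$ acts trivially on $V_\xi\otimes F_\xi^\vee$, and that of $G$ acts trivially on $V_\xi$ and $V^!$. We may therefore replace the pairs $(\frg^3,\tilde K^3)$ and $(\frg,\tilde K)$ by $(\fra,\frc^3)$ and $(\frh,\frc)$.

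\section{The relative cohomology spaces}

\subsection{Analysis of the $\fra$-cohomology}
Let $q:\bA\to\bX$ be the orbit map of $\bx$. Evaluation of sections gives a canonical map $\CO\to\CL\otimes F_\xi^\vee$.

\begin{lemma}\label{transitive}
The maps
$\Gamma(\CM\otimes\CL)\otimes F_\xi^\vee\leftarrow\Gamma(\CM)\rightarrow\Gamma(\bA,q^*\CM)$
induce isomorphisms on $\rmH^\bullet(\fra,\cdot)$.
\end{lemma}

\begin{proof}
Let $R$ be the stabilizer of $\bx$, a parabolic subgroup with Lie algebra $\frr$. The two maps come from maps of homogeneous bundles $\CL\otimes F_\xi^\vee\leftarrow\CO\to q_*\CO_\bA$, with fibers
\[
\CL_\bx\otimes F_\xi^\vee\leftarrow\C\rightarrow\CO(R).
\]
These induce isomorphisms on $\rmH^\bullet(\frr,\cdot)$. For the first, take a central element of a Levi factor of $\frr$ with positive eigenvalues on the nilradical. It has only negative eigenvalues on $\wedge^\bullet\frr^*\otimes((\CL_\bx\otimes F_\xi^\vee)/\C)$, so this complex is acyclic. For the second, $\rmH^\bullet(\frr,\CO(R))$ is the de Rham cohomology of $R$. Restriction identifies both it and $\rmH^\bullet(\frr,\C)$ with the cohomology of a Levi factor.

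Let $\frr^\circ\subset\CO\otimes\fra$ be the bundle of isotropy algebras. It acts $\CO$-linearly on any homogeneous bundle $\mathcal V$, and kills $\CM$. Give the complex of sheaves $\wedge^\bullet\fra^*\otimes\CM\otimes\mathcal V$ the Hochschild-Serre filtration for $\frr^\circ$. Its term $E_1^{i,j}$ is the tensor product of $\Omega^i_\bX\otimes\CM$ with the homogeneous bundle of fiber $\rmH^j(\frr,\mathcal V_\bx)$. Thus our maps give quasi-isomorphisms of complexes of sheaves. All their terms are $\Gamma$-acyclic, by Proposition \ref{local}(i) and because $\bA$ and $q$ are affine. Now take global sections.
\end{proof}

\subsection{Analysis of the boundary}
Put $D=\Gamma(\cD_\CL)$, a quotient of $U(\fra)$.

\begin{lemma}\label{invariants}
The space $(D/D\frh)^\bH$ is spanned by the image of $1$.
\end{lemma}

\begin{proof}
It is enough to treat one factor $\CB\times\CB\times\PP$, with the diagonal action of $H$. The associated graded algebra of its global twisted differential operators is the ring of functions on triples $(A_1,A_2,A_3)$ of nilpotent matrices with $\operatorname{rank}A_3\leq1$. Passing to the quotient imposes at least the equation $A_1+A_2+A_3=0$. Write $A_3=xy$ with $x$ a column and $y$ a row. By complete reducibility, the graded invariants form a quotient of $\C[A_1,x,y]^{\GL_n}$.

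By classical invariant theory this ring is generated by the $\tr A_1^i$ and the $yA_1^ix$. Moreover,
\[
\tr(A_1+xy)^{i+1}=\tr A_1^{i+1}+(i+1)\,yA_1^ix+(\text{a polynomial in the }yA_1^jx,\ j<i).
\]
So it is also generated by the $\tr A_1^i$ and $\tr(A_1+xy)^i$ with $i\geq1$. All of these map to zero, since $A_1$ and $A_2$ are nilpotent.
\end{proof}

\begin{lemma}\label{boundary}
For every quasi-coherent $\cD_\CL$-module $\CN$, the restriction $\Gamma(\CN)\to\Gamma(\bU,\CN)$ induces an isomorphism on $\rmH^\bullet(\frh,\cdot)$.
\end{lemma}

\begin{proof}
Call a $D$-module a boundary module if its localization vanishes on $\bU$. This property passes to subquotients. The kernel and cokernel of the restriction are boundary modules. So it suffices to show that $\rmH^\bullet(\frh,N)=0$ for every boundary module $N$.

Suppose that $0\neq x\in N^\frh$, and write $Dx=(D/D\frh)/J$. By Lemma \ref{invariants}, $J^\bH=0$. Consider the surjection $D/D\frh\to F_\xi$ with $1\mapsto f$. The image of $J$ has no invariants, so it is a proper submodule of $F_\xi$, hence zero. Thus $F_\xi$ is a quotient of $Dx$. This is impossible, because $F_\xi$ localizes to $\CL$. Therefore $N^\frh=0$.

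For higher degrees we use the derived Zuckerman functors, in the form of \cite{DV}. On the space $\CO(\bH)\otimes N$ of regular functions $\varphi:\bH\to N$, let $D$ act by $(d\varphi)(h)=(\operatorname{Ad}(h)d)\varphi(h)$. This is a boundary module. Indeed, its localization is obtained from that of $N$ by pulling back along the action map $\bH\times\bX\to\bX$ and pushing forward along the projection.

This action of $D$ commutes with the action of $\frh$ given by the tensor product of left translation and $N$. Hence
\[
N_i=\rmH^i(\frh,\CO(\bH)\otimes N)
\]
is a boundary module. By \cite{DV}, the action of $\frh$ on $N_i$ through $D$ is the differential of right translation. Taking invariants for right translation is exact, so $\rmH^i(\frh,N)=N_i^\bH=N_i^\frh=0$.
\end{proof}

\subsection{Passage to de Rham cohomology}
Let $\Delta_w$ be the extension by zero to $X$ of $\C_{X_w^\circ}[\ell(w)]$. It is a perverse sheaf, with simple quotient $\IC_w$. For a perverse sheaf $\CK$ on $X$, put
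\[
\Phi(\CK)=\rmH^0(U,\CK).
\]
Since $U$ is affine, $\Phi$ is right exact \cite[4.1]{BBD}. Note that $\Phi(\IC_w)=\IH^k(Z)$.

\begin{prop}\label{derham}
Theorem A(i) holds. Moreover, $V_\xi/\frg V_\xi\cong\Phi(\IC_w)$ and $V^!/\frg V^!\cong\Phi(\Delta_w)$.
\end{prop}

\begin{proof}
For our modules, the isomorphisms of Lemmas \ref{transitive} and \ref{boundary} also hold in relative cohomology. To see this, apply to the mapping cone the Hochschild-Serre spectral sequence
\[
\rmH^i(\frh,\frc;\cdot)\otimes\rmH^j(\frc)\Rightarrow\rmH^{i+j}(\frh,\cdot),
\]
or its analogue for $(\fra,\frc^3)$. A lowest nonzero relative cohomology group of the cone would survive. Trivializing $\CL|_\bU$ by $f$, we obtain
\begin{align*}
\rmH^\bullet(\fra,\frc^3;V_\xi\otimes F_\xi^\vee)&\cong\rmH^\bullet(\fra,\frc^3;\Gamma(\bA,q^*\CM)),\\
\rmH^\bullet(\frh,\frc;V_\xi)&\cong\rmH^\bullet(\frh,\frc;\Gamma(\bU,\CM)).
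\end{align*}
The composite of $\Gamma(\CM)\to V_\xi\otimes F_\xi^\vee$ with $\phi_F$ is multiplication by $f$. Therefore the left arrow in Theorem A(i) corresponds to restriction from $\bA$ to $\bH\cong\bU$.

The cochain complexes on the right consist of basic differential forms. They are the global de Rham complexes of the descended D-modules on $H^3\backslash\bA\cong H^3$ and $H\backslash\bH\cong H$, where $(g_1,g_2)\mapsto g_2^{-1}g_1$. Restriction of cochains is pullback of forms along the diagonal $H\to H^3$.

Let $\CM_1$ be the restriction of $\CM$ to $(X\times\PP)\times\{(x_0,\C\one)\}$. It is the regular holonomic module corresponding to the intersection complex of $X_w\times\{\C\one\}$, a subvariety of codimension $c$. The two descended modules are the pullbacks of $\CM_1$ under the orbit maps $H^3\to X\times\PP$ and $H\to X\times\PP$. The first map is smooth and the second is an open embedding. The supports are $Y$ and $Z$. As $H$ is affine, the comparison theorem for regular holonomic modules \cite[Chapter 7]{HTT} gives Theorem A(i).

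The same argument applies to $\CM^!$, with $\Delta_w$ in place of $\IC_w$. Finally, $(\frg,\tilde K)$-cohomology in the top degree $n^2-1$ is the space of coinvariants, by Poincar\'e duality.
\end{proof}

\section{Standard sheaves}

In this section $w=(u,v)$ varies in $W=S_n\times S_n$. Define $\sigma_w\in S_{2n}$ by
\[
\sigma_w(2i-1)=2v(i)-1,\qquad\sigma_w(2i)=2u(i).
\]
A \emph{point} of $\sigma_w$ is a pair $(i,\sigma_w(i))$, and its parity is that of $i$. Write $x\succ y$ if the point $x$ lies to the left of and above the point $y$. Let $R(x,y)$ be the set of points $p$ with $x\succ p\succ y$. Put
\[
m(w)=\tfrac12\big(\ell(\sigma_w)-\ell(w)\big).
\]
Thus $2m(w)$ counts the pairs $x\succ y$ of different parities.

Suppose that $x\succ y$ have the same parity, and that $R(x,y)$ has no point of that parity. Exchanging their second coordinates gives $w'<w$ with $\ell(w')=\ell(w)-1$, and lowers $\ell(\sigma_w)$ by $1+2|R(x,y)|$. Hence
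\begin{equation}\label{jump}
m(w)-m(w')=|R(x,y)|.
\end{equation}

\subsection{Analysis of Euler characteristics}
For a simple reflection $s\in W$, let $\rho_s:X\to X^s$ be the corresponding fibration in projective lines. The stabilizer of $\rho_s(x_0)$ in $P$ consists of the matrices that differ from the identity in a single diagonal block
\[
\begin{pmatrix}1&0\\1-t&t\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}t&1-t\\0&1\end{pmatrix},\qquad t\in\C^\times,
\]
according as $s$ lies in the first or the second factor. Therefore
\begin{equation}\label{product}
(\rho_s,\det):U\xrightarrow{\ \cong\ }\rho_s(U)\times\C^\times.
\end{equation}
The next computation takes place in a small part of the mirabolic Hecke bimodule of \cite{Tr}.

\begin{lemma}\label{euler}
We have $\chi(X_w^\circ\cap U)=(-1)^{\ell(w)}$. If $w<ws$, then
\[
\chi\big(\rho_s(X_w^\circ)\cap\rho_s(U)\big)=(-1)^{\ell(w)}\big(m(ws)-m(w)\big)\in\{0,(-1)^{\ell(w)}\}.
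\]
\end{lemma}

\begin{proof}
For a constructible function $\varphi$ on $X$, put $T_s\varphi=\varphi-\rho_s^*\rho_{s*}\varphi$, where $\rho_{s*}$ is integration with respect to Euler characteristic. Let $w=s^1\cdots s^l$ be a reduced word. The cell $X_w^\circ$ is parametrized by the galleries of this type from $x_0$, so
\[
\int_{X_w^\circ}\varphi\,d\chi=(-1)^l(T_{s^1}\cdots T_{s^l}\varphi)(x_0).
\]
By \eqref{product}, $T_s1_U=1_U$. This proves the first assertion.

Consider bases $f_1,\dots,f_{n-1},y$ of $\C^n$ with $\sum f_j=\one$. Insert $y$ in the $p$-th place of the list $f_1,\dots,f_{n-1}$, and form the flag spanned by initial segments. Insert it in the $a$-th place, and form the flag spanned by final segments. These pairs of flags make up a $P$-orbit $O_{p,a}$. A pair of flags together with the line $\C\one$ is a quiver representation, which is indecomposable on $U$. By the Krull-Schmidt theorem, $U$ and the $O_{p,a}$ are distinct orbits.

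Let $s=(s_i,1)$. The fiber of $\rho_s$ through $x_0$ consists of the lines in $\langle e_i,e_{i+1}\rangle$. Its two points outside $U$ are $\C e_{i+1}$ and $\C(e_i+e_{i+1})$. Taking $y=e_{i+1}$ and $f_i=e_i+e_{i+1}$ shows that they lie in $O_{i,i+1}$ and $O_{i+1,i+1}$. The fibers through the other $O_{p,a}$ are as follows.
\begin{itemize}
\item Let $p\notin\{i,i+1\}$. The preceding description, applied to $\langle f_1,\dots,f_{n-1}\rangle$, shows that the fiber meets $O_{p,a}$ in $\C^\times$. The two remaining points have three indecomposable summands.
\item Let $p\in\{i,i+1\}$ and $a\neq i+1$. The fiber consists of the lines in $\langle y,f_i\rangle$, with $\C y$ in $O_{i,a}$ and $\C f_i$ in $O_{i+1,a}$. If $a\leq i$, the substitutions $y\mapsto y+tf_i$ put all the other lines in $O_{i,a}$. If $a\geq i+2$, the substitutions $f_i\mapsto f_i+ty$, $f_{i+1}\mapsto f_{i+1}-ty$ put them in $O_{i+1,a}$.
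\end{itemize}
The case $s=(1,s_i)$ follows by exchanging the flags and reversing the lists. There the fiber through $x_0$ meets $O_{i,i}$ and $O_{i,i+1}$.

Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed condition holds or not, and put
\[
\varphi_{p,a}=(-1)^{p+a}1_{O_{p,a}}+[a\leq p]\,1_U.
\]
The description of the fibers gives $T_s\varphi_{p,a}=\varphi_{s(p,a)}$ for every $s$. Hence
\[
\int_{X_w^\circ}\varphi_{p,a}\,d\chi=(-1)^{\ell(w)}[v(a)\leq u(p)].
\]
If $w<ws$, then $\rho_s$ is injective on $X_w^\circ$. The characteristic function of $\rho_s^{-1}\rho_s(U)$ is $\varphi_{i+1,i+1}-\varphi_{i,i+1}$ for $s=(s_i,1)$, and $\varphi_{i,i}-\varphi_{i,i+1}$ for $s=(1,s_i)$. So the required Euler characteristic is $(-1)^{\ell(w)}$ times
\[
[u(i)<v(i+1)\leq u(i+1)]\qquad\text{or}\qquad[v(i)\leq u(i)<v(i+1)],
\]
respectively. By \eqref{jump}, this bracket is $m(ws)-m(w)$.
\end{proof}

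\subsection{Analysis of $\Phi(\Delta_w)$}

\begin{lemma}\label{standard}
Let $\CE$ be the pullback of a rank one local system under $\det:U\to\C^\times$. Then $\rmH^i(U,\Delta_w\otimes\CE)$ is zero for $i\neq0$ and one dimensional for $i=0$.
\end{lemma}

\begin{proof}
Artin vanishing on $U$ deals with $i>0$. Let $j:U\to X$ be the inclusion. The singular support of $Rj_*\CE$ annihilates the vector fields of $P$, and that of $\Delta_w$ annihilates those of $B\times B^-$. The two Lie algebras span $\mathfrak{gl}_n\oplus\mathfrak{gl}_n$, so these singular supports meet only in the zero section. By \cite[Proposition 5.4.14]{KS},
\[
\Delta_w\otimes Rj_*\CE\cong Rj_*(\Delta_w|_U\otimes\CE).
\]
The right side is perverse. The left side is extended by zero from the affine variety $X_w^\circ$. So our groups are the compactly supported cohomology of a perverse sheaf on $X_w^\circ$, and vanish for $i<0$. The Euler characteristic is $1$ by Lemma \ref{euler}.
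\end{proof}

The sheaves $\Delta_w$ correspond to Verma modules \cite[Section 3]{BGS}. Thus for $w'\leq w$ the space $\Hom(\Delta_{w'},\Delta_w)$ is one dimensional and is spanned by an injection. We give $\Delta_w$ and $\IC_w$ their usual structures of mixed Hodge modules \cite{Sa}, so that $\IC_w$ has weight $\ell(w)$.

\begin{prop}\label{weight}
\emph{(i)} The line $\Phi(\Delta_w)$ has weight $2m(w)$. Hence so does $\Phi(\IC_w)$, if it is nonzero.

\emph{(ii)} For $w'\leq w$, the map $\Phi(\Delta_{w'})\to\Phi(\Delta_w)$ is an isomorphism if $m(w')=m(w)$, and is zero otherwise.
\end{prop}

\begin{proof}
Let $w<ws$, and let $\bar\Delta$ be the standard perverse sheaf of the cell $\rho_s(X_w^\circ)$. There is an exact sequence
\begin{equation}\label{step}
0\to\Delta_w\to\Delta_{ws}\to\rho_s^*\bar\Delta[1]\to0.
\end{equation}
By \eqref{product}, the last term has cohomology $\rmH^\bullet(\rho_s(U),\bar\Delta)\otimes\rmH^\bullet(\C^\times)[1]$ on $U$. By Lemma \ref{standard}, this lies in degrees $-1$ and $0$. So $\rmH^\bullet(\rho_s(U),\bar\Delta)$ is a space $N$ in degree $0$, and we get an exact sequence
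\[
0\to N\to\Phi(\Delta_w)\to\Phi(\Delta_{ws})\to N(-1)\to0.
\]
Lemma \ref{euler} gives $\dim N=m(ws)-m(w)\in\{0,1\}$. Hence the weight increases by $2\dim N$ from $w$ to $ws$. It is $0$ for $w=1$, which proves (i).

Let $\Lambda=\C[t,t^{-1}]$, and let $\CE_\Lambda$ be the pullback under $\det$ of the local system with fiber $\Lambda$ and monodromy $t$. The complex $R\Gamma(U,\Delta_w\otimes\CE_\Lambda)$ has finitely generated cohomology. By Lemma \ref{standard}, its derived specialization at each $t\in\C^\times$ is a line in degree $0$. As $\Lambda$ is a principal ideal domain, the complex is a free module $\Phi_\Lambda(\Delta_w)$ of rank one in degree $0$, whose specialization at $t=1$ is $\Phi(\Delta_w)$.

By \eqref{product} and \eqref{step}, the cokernel of $\Phi_\Lambda(\Delta_w)\to\Phi_\Lambda(\Delta_{ws})$ is $N\otimes\Lambda/(t-1)$. Following a reduced word, we see that $\Delta_1\hookrightarrow\Delta_w$ induces $(t-1)^{m(w)}$ times a unit. This injection factors through $\Delta_{w'}$. So $\Delta_{w'}\hookrightarrow\Delta_w$ induces $(t-1)^{m(w)-m(w')}$ times a unit. Now put $t=1$.
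\end{proof}

\begin{prop}\label{rectangle}
If $\Phi(\IC_w)\neq0$, then $R(x,y)\neq\emptyset$ for all points $x\succ y$ of the same parity.
\end{prop}

\begin{proof}
Otherwise \eqref{jump} gives $w'<w$ with $m(w')=m(w)$. Then $\Phi(\Delta_{w'})\to\Phi(\Delta_w)\to\Phi(\IC_w)$ is surjective. But the composite $\Delta_{w'}\to\IC_w$ is zero.
\end{proof}

\section{Proof of Theorem A}

Part (i) is in Proposition \ref{derham}. That proposition and Lemma \ref{standard} also show that $\dim V^!/\frg V^!=1$.

We check that the invariant functional on $V^!$ is continuous, by the usual leading coefficient argument. By Proposition \ref{local}(ii), the Casselman-Wallach globalization $\pi^!$ of $V^!$ is the tensor product of two principal series and $I$. So it is the space of smooth sections of a bundle $L_1\otimes\bar L_2$ on $\CB\times\CB\times\PP^\vee$, with $L_1,L_2$ algebraic. The center of $G$ acts trivially on both $L_i$, and $H$ has a simply transitive open orbit. On that orbit there is a nonzero invariant density with values in the dual bundle, of the form $\omega_1\bar\omega_2$ with $\omega_1,\omega_2$ rational.

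Let $\theta$ be the wedge product of a basis of the vector fields of $H$. It is an invariant anticanonical section, vanishing exactly off the open orbit. Fix a smooth Hermitian metric. The distribution $\|\theta\|^s\omega_1\bar\omega_2$, defined for $\operatorname{Re}s\gg0$, continues meromorphically in $s$ \cite{At}. An element of $G$ multiplies it by the $s$-th power of a smooth positive function. Hence its leading Laurent coefficient at $s=0$ is a nonzero element $\phi^!\in\Hom_G(\pi^!,\C)$.

A nonzero invariant functional on $V_\xi$ pulls back to a nonzero multiple of $\phi^!|_{V^!}$. If one exists, $\phi^!$ therefore kills the closure of $\ker(V^!\to V_\xi)$. It then descends to $\pi_\xi$, by exactness of globalization. Since $V_\xi$ is dense in $\pi_\xi$, we conclude that
\[
\Hom_G(\pi_\xi,\C)=(V_\xi/\frg V_\xi)^*\cong\IH^k(Z)^*,
\]
and that this space has dimension at most one. This is (ii).

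A nonzero $\phi_\pi$ thus induces an isomorphism $\rmH^{n^2-1}(\frg,\tilde K;V_\xi)\to\rmH^{n^2-1}(\frg,\tilde K;\C)$. Its composite with the left arrow of (i), for $i=k$, is $\wp$. This proves (iii). \qed

\section{Proof of Theorem B}

Put $n_i=|J_i|$. Let $Q\supset B$ be the parabolic subgroup with diagonal blocks $J_1,\dots,J_r$. Then $Y_u=Q/\C^\times$ and $X_u=Q/B$ are smooth.

\subsection{Necessity in (i)}\label{necessity}
Suppose that $\Phi(\IC_w)\neq0$. If $i$ and $i+1$ lie in one interval, then $u(i)=u(i+1)+1$. Proposition \ref{rectangle}, applied to the points with abscissas $2i$ and $2i+2$, forces $v(i+1)=u(i)$. Thus $v$ reverses each $J_i\setminus\{\beta_i\}$, and $v=v_z$ for some $z\in S_r$. Call the points $(2\beta_i-1,2\beta_{z(i)}-1)$ \emph{special}.

If $z$ contains $321$, there are special points $x\succ y\succ x'$. Refine this to a saturated chain, and let $p\succ y\succ p'$ be the neighbors of $y$. By Proposition \ref{rectangle}, both $p$ and $p'$ are even. They form an inversion of $u$, so they come from the same interval. But no special point lies between two such points. Hence $z$ avoids $321$.

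\subsection{The weight}
For $z\in S_r$ and $1\leq i\leq r$, put
\begin{equation}\label{di}
d_i(z)=\#\{t\leq i:z(t)>i\}=\#\{t\leq\beta_i:v_z(t)>\beta_i\}.
\end{equation}
If $z$ avoids $321$, then $\sum_id_i=\ell(z)$, as in \cite{PT}. Indeed, if $z(t)>t$, then a smaller entry follows $z(t)$, so no larger entry precedes it. Thus $t$ begins exactly $z(t)-t$ inversions. If $z(t)\leq t$, a smaller entry after $z(t)$ would force a larger one before it, so $t$ begins none.

Let $w=(u,v_z)$. The interval $J_i$ gives a decreasing run of $n_i$ even and $n_i-1$ odd points of $\sigma_w$. Exactly $2d_i$ special points are comparable with its members, and different runs are incomparable. Counting inversions gives
\begin{equation}\label{count}
\begin{split}
2m(w)&=\sum_i\big(n_i(n_i-1)+2d_in_i\big),\\
k&=\ell(z)+\sum_i\big((n_i-1)^2+2d_i(n_i-1)\big).
\end{split}
\end{equation}
Put $e(w)=2m(w)-\ell(w)$. For $z$ avoiding $321$, we obtain
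\begin{equation}\label{excess}
e(w)=n-r+\sum_id_i(z)=n-r+\ell(z).
\end{equation}

\subsection{Sufficiency in (i)}
Let $v=v_z$, where $z$ avoids $321$. Write $\Delta_w=\Delta_u\boxtimes\Delta_v$. The sheaf $\IC_u$ is constant on $Q/B$. As for a Verma module with finite dimensional quotient, the kernel of $\Delta_u\to\IC_u$ is the sum of the $\Delta_{us}$, where $s$ runs over the simple reflections with $us<u$. For these, \eqref{jump} gives $m(us,v)=m(w)-1$. By Proposition \ref{weight} and right exactness, $\Phi(\IC_u\boxtimes\Delta_v)$ is a line of weight $k+e(w)$.

The kernel $\CK$ of $\IC_u\boxtimes\Delta_v\to\IC_w$ has weights less than $k$. Its composition factors are of the form $\IC_{w'}\otimes A$. Here $w'=(u,v')$ with $v'<v$, and $A$ is a pure Hodge structure of weight less than $k-\ell(w')$. So $\Phi(\IC_{w'}\otimes A)$ is zero or has weight less than $k+e(w')$.

If it is nonzero, Section \ref{necessity} gives $v'=v_{z'}$ with $z'$ avoiding $321$. The last expression in \eqref{di} is monotone in the Bruhat order, so $e(w')\leq e(w)$ by \eqref{excess}. Hence all weights of $\Phi(\CK)$ are less than $k+e(w)$. Its map to $\Phi(\IC_u\boxtimes\Delta_v)$ is therefore zero, and $\Phi(\IC_w)\neq0$. By Theorem A(ii), this finishes the proof of (i).

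\subsection{Vanishing}
Keep $v=v_z$ with $z$ avoiding $321$. Let $h$ be the number of $i\in\{1,\dots,r\}$ with $d_i=0$. The reflection $s_i$ occurs in a reduced word for $z$ if and only if $d_i>0$, and $d_r=0$. So $\ell(z)\geq r-h$. By \cite{Te}, equality holds exactly when $z$ avoids $3412$.

Suppose that $z$ contains $3412$. By Proposition \ref{weight} and \eqref{excess}, the weight of $\IH^k(Z)$ then exceeds $k+n-h$. We show that the image of $\res$ cannot reach this weight.

If $d_i=0$, then $v$ preserves $\{1,\dots,\beta_i\}$. So for $g\in Q$ with $gE^-\in X_v^-$, the only nonzero entry in row $\beta_i$ is the diagonal one. Therefore $Z$ is contained in
\[
Z'=\{g\in Q:\ gE^-\in X_v^-,\ \ g_{\beta_i\beta_i}=1\text{ whenever }d_i=0\}.
\]
Let $\mathcal F$ denote the unshifted intersection complex of $X_v^-$, which is pure of weight $0$, and also its pullbacks. Since $X_u$ is smooth, $\IH^\bullet(Z)=\rmH^\bullet(Z,\mathcal F)$. The map $\rmH^\bullet(\GL_n)\to\rmH^\bullet(P)$ is surjective, and $Z'$ maps to $Y_u\times Y_v^-$. Thus the image of $\res$ lies in the image of $\rmH^\bullet(Z',\mathcal F)$.

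Put $\Omega=X_v^-\cap QE^-$, and let $L$ be the block diagonal Levi factor of $Q$. A suitable central cocharacter of $L$ contracts $\Omega$ onto the projective variety $\Omega_0=X_v^-\cap LE^-$. As $\mathcal F$ is equivariant, the contraction principle (see \cite{Br}) gives $\rmH^i(\Omega,\mathcal F)\cong\rmH^i(\Omega_0,\mathcal F)$. This group has weights at most $i$.

The map $Z'\to\Omega$, $g\mapsto gE^-$, is a principal bundle for the group
\[
\{b\in L\cap B^-:\ b_{\beta_i\beta_i}=1\text{ whenever }d_i=0\}.
\]
It is therefore a tower of affine bundles and $n-h$ principal $\C^\times$-bundles. By the Gysin sequence, each $\C^\times$-bundle increases the difference between weight and degree by at most one. So $\rmH^k(Z',\mathcal F)$ has weights at most $k+n-h$, and maps to zero in $\IH^k(Z)$. Theorem A(iii) gives $\wp=0$.

\subsection{Nonvanishing}
Now let $z$ be a product of distinct simple reflections. Then every $d_i$ is $0$ or $1$. Define $R_i$, $\gamma_i$ and an interval $M_i$ by
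\[
(R_i,\gamma_i,M_i)=\begin{cases}
(J_i,\ \beta_{i+1},\ J_i\cup\{\beta_{i+1}\}),&\text{if }d_i=1;\\
(J_i\setminus\{\beta_i\},\ \beta_i,\ J_i\setminus\{\beta_i\}),&\text{if }d_i=0.
\end{cases}
\]
Let $G_i$ be the group of matrices in $P$ which agree with the identity outside the rows $R_i$, and whose rows in $R_i$ are supported in the columns $R_i\cup\{\gamma_i\}$. Then $G_i\subset Q$. Taking the diagonal block on $R_i$ is an isomorphism $G_i\cong\GL_{|R_i|}$, since the row sums determine column $\gamma_i$.

Let $\tau_i$ reverse $M_i$ and fix everything else. Then $G_i\subset\overline{B^-\tau_iB^-}$. List the $i$ with $d_i=1$ in the order of a reduced word for $z$, followed by the other indices. In this order $\prod\tau_i=v_z$. The lengths add, because the $\tau_i$ involve disjoint sets of simple reflections. So multiplication in this order defines a morphism $\prod G_i\to Z$.

Taking the diagonal blocks on the $R_i$ gives a left inverse, so this morphism is a closed embedding. By \eqref{count}, $\sum|R_i|^2=k$. Since $Z$ is irreducible of dimension $k$,
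\[
Z\cong\prod_{i=1}^r\GL_{|R_i|}(\C).
\]
Under this isomorphism, $Z\to Q\to\prod\GL_{n_i}$ is a product of identity maps and of conjugates of the standard embeddings $\GL_{n_i-1}\to\GL_{n_i}$. Hence $\rmH^\bullet(Q)\to\rmH^\bullet(Z)$ is surjective. The ring $\rmH^\bullet(Q)$ is generated by $\rmH^\bullet(Y_u)$ and the class $d\log\det$, which is also defined on $P$. Thus $\res$ is surjective. As $\rmH^k(Z)\neq0$, we get $\wp\neq0$. This proves (ii).

Finally, if $v$ is also of parabolic type, then it avoids $3412$, and so does its pattern $z$. This gives the last assertion of Theorem B. \qed

\section{Proof of Theorem C}

(i) For $n\geq4$, Theorem B gives a counterexample with $u=1$ and $v=(3,4,1,2,5,\dots,n)$. Let $n\leq3$. Exchanging $\pi$ and $\pi'$ if necessary, Theorem B settles all cases in which $u$ or $v$ is of parabolic type. There remain $n=3$ and $u,v\in\{231,312\}$. Matrix inversion takes the varieties for $(u,v)$ to those for $(u^{-1},v^{-1})$, so we may assume that $u=231$.

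If $v=231$, then $\sigma_w=345612$. The points $(1,3)\succ(5,1)$ violate Proposition \ref{rectangle}, so $\phi_\pi=0$. If $v=312$, then $Z$ consists of the invertible matrices
\[
\begin{pmatrix}x_1&1-x_1&0\\x_2&1-x_2-x_3&x_3\\0&1-x_4&x_4\end{pmatrix},
\quad\text{which act on }\C^3/\C\one\text{ by }\quad
\begin{pmatrix}x_1-x_2&-x_3\\-x_2&x_4-x_3\end{pmatrix}.
\]
So the homotopy equivalence $P\to\GL_2$ restricts to an isomorphism on $Z$. Hence $\res$ is nonzero in degree $k=4$.

(ii) Define $z\in S_{n-1}$ by $z(i)=v(i+1)-1$, so that $k=2\ell(z)+n-1$. In this proof $B$, $B^-$, $\one$ and $e_i$ refer to $\GL_{n-1}$. Let $S$ and $S^-$ be the closures of $BzB$ and $B^-zB^-$ in $\GL_{n-1}$. They are exchanged by $g\mapsto(\bar g^{\mathrm t})^{-1}$, so they meet $\mathrm U(n-1)$ in the same set $S_0$. By the Iwasawa decomposition, each is the product of $S_0$ and a Euclidean space, compatibly with the Bruhat strata. Thus $S_0$ is a compact oriented pseudomanifold of real dimension $k$, and both intersection complexes restrict to that of $S_0$.

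We have $Y_v^-\cong S^-\times\C^{n-1}$, and $P\cap Y_v^-$ consists of the matrices
\[
g(A)=\begin{pmatrix}1&0\\ \one-A\one&A\end{pmatrix},\qquad A\in S^-.
\]
The rank conditions defining $Y_u$ are those of $z$, imposed on the lower left block of size $n-1$. On the open set where that block is invertible, the intersection complex of $Y_u$ is therefore pulled back from $S/\C^\times$. For $g(A)$ the block is $AM+\one e_1^{\mathrm t}$, where $M$ has columns $-\one,e_1,\dots,e_{n-2}$. The leading principal minors of $M$ are $\pm1$, so $b_0M=b_1$ for some $b_0\in B^-$ and $b_1\in B$.

For $\kappa\in S_0$, put $C(\kappa)=\one e_1^{\mathrm t}(\kappa b_1)^{-1}$. Let $b(\kappa)$ be the unique unipotent lower triangular matrix such that $b(\kappa)+C(\kappa)$ is upper triangular. After multiplying $b_0$ and $b_1$ by a large scalar, $b(\kappa)+C(\kappa)$ is invertible for all $\kappa$. For $A=b(\kappa)\kappa b_0$ we have
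\[
AM+\one e_1^{\mathrm t}=\big(b(\kappa)+C(\kappa)\big)\kappa b_1\in B\kappa B.
\]
So $\kappa\mapsto g(A)$ is a continuous map $\psi:S_0\to Z$.

By equivariance under $B\times B$ and $B^-\times B^-$, the intersection complexes of $Y_u$ and $Y_v^-$ both pull back under $\psi$ to that of $S_0$. The intersection complex of $Z$ is the tensor product of their restrictions. Thus $\psi^*$, followed by the duality pairing on $S_0$, defines a linear form on $\IH^k(Z)$.

Let $\alpha\in\IH^k(Y_v^-)\cong\IH^k(S_0)$. Deforming $b(\kappa)$ and $b_0$ to the identity inside $B^-$ shows that the value of this form on $\res(1\otimes\alpha\otimes1)$ is the Poincar\'e pairing of $1\in\IH^0(S_0)$ with $\alpha$. That pairing is nonzero for some $\alpha$. Hence $\res$ is nonzero in degree $k$, and Theorem A completes the proof. \qed

\end{document}
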